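\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\dd}{/\!\!/}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\rem}[1]{^{\langle #1\rangle}}

\begin{document}
\title{An Edrei--Thoma theorem for the $K$-theoretic Schur $P$- and $Q$-bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every real $\beta$, we determine all homomorphisms that are nonnegative on the $K$-theoretic Schur $P$-functions $GP^{(\beta)}_\lambda$, and all that are nonnegative on the $Q$-functions $GQ^{(\beta)}_\lambda$. Nazarov and Marberg solved this problem for $\beta\geq 0$. For $\beta<0$, which includes the geometric case $\beta=-1$, Marberg's classification also requires positivity on all skew shapes and a strict inequality on the one-box shape. We remove both hypotheses. New specializations appear, and the answers for $P$ and $Q$ differ. We also show that for $\beta\neq0$ the $GP$-functions span a polynomial ring whose even part is the span of the $GQ$-functions.
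\end{abstract}

\section{Introduction}

This paper extends Marberg's classification \cite{Mar} of the positive specializations of the $K$-theoretic Schur $P$- and $Q$-functions. We first recall what is known, and then state our results.

\subsection{Positive specializations}

Fix $\beta\in\RR$. Ikeda and Naruse \cite{IN} attached to each strict partition $\lambda$ two symmetric power series $GP_\lambda=GP^{(\beta)}_\lambda$ and $GQ_\lambda=GQ^{(\beta)}_\lambda$ in variables $\bfx=(x_1,x_2,\dots)$. These are Schur's $P$- and $Q$-functions when $\beta=0$. When $\beta=-1$ they represent the Schubert structure sheaves of orthogonal and Lagrangian Grassmannians. Throughout, $X$ stands for either $P$ or $Q$. The real span $\Gamma_X$ of the $GX_\lambda$ is an algebra \cite{CTY,LM2}, and it contains the skew functions $GX_{\lambda\dd\mu}$ of \cite{LM}.

A \emph{specialization} of $\Gamma_X$ is a unital algebra morphism $\rho:\Gamma_X\to\RR$. We call it \emph{basis-positive} if $\rho(GX_\lambda)\geq0$ for all $\lambda$, and \emph{skew-positive} if $\rho(GX_{\lambda\dd\mu})\geq0$ for all $\lambda$ and $\mu$. The second condition implies the first, and is the one used in \cite{Mar}.

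For $\beta\geq0$ the two conditions agree. The classification is then due to Nazarov \cite{Naz} for $\beta=0$ and to Marberg \cite[Thms.~1.2 and 3.17]{Mar} for $\beta>0$. These are shifted forms of the Edrei--Thoma theorem \cite{Edrei,Thoma} and of its $K$-theoretic version by Yeliussizov \cite{Yel}.

Less is known for $\beta<0$. For $\beta=-1$, Marberg \cite[Thm.~3.29]{Mar} finds the skew-positive specializations with $\rho(GX_{(1)})<1$. He also constructs examples with $\rho(GX_{(1)})=1$, but does not classify these. The related work of Gunna and Yeliussizov \cite{GY} on inhomogeneous $q$-Whittaker functions likewise assumes positivity on skew shapes. This is a strong assumption, because for $\beta<0$ products and skew functions expand in the basis with alternating signs.

\subsection{Classification for all $\beta$}

Define power series $U_0,U_1,U_2,\dots$ by
\[
U(z)=\sum_{n\geq0}U_nz^n=\prod_{i\geq1}u(x_i;z),\qquad\text{where}\qquad u(x;z)=\frac{1+\beta x+xz}{1-xz}.
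\]

\begin{theorem}\label{ring-thm}
If $\beta\neq0$ then the $U_n$ are algebraically independent, $\Gamma_P=\RR[U_0,U_1,\dots]$, and $\Gamma_Q$ is the span of the monomials of even degree in the $U_n$.
\end{theorem}

Let $a=(a_1\geq a_2\geq\dots\geq0)$ have finite sum and let $\gamma\geq0$. By Theorem~\ref{ring-thm}, or by \S\ref{classical-sect} when $\beta=0$, there is a unique specialization $\rho_{a,\gamma}$ of $\Gamma_P$ with
\begin{equation}\label{rho-eq}
\rho_{a,\gamma}(U(z))=e^{\gamma(2z+\beta)}\prod_{n\geq1}\frac{1+\beta a_n+a_nz}{1-a_nz}.
\end{equation}
For $\beta<0$, let $\rho_\infty$ be the specialization sending every $U_n$ to zero. We use the same symbols for the restrictions of these maps to $\Gamma_Q$. Here is our main theorem.

\begin{theorem}\label{main-thm}
Let $\beta$ be any real number.
\begin{enumerate}
\item[(a)] The basis-positive specializations of $\Gamma_P$ are the $\rho_{a,\gamma}$ with $1+\beta a_2\geq0$.
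\item[(b)] The basis-positive specializations of $\Gamma_Q$ are the $\rho_{a,\gamma}$ with $1+\beta a_2\geq0$ and $2+\beta a_1>0$.
\item[(c)] The skew-positive specializations of either algebra are the $\rho_{a,\gamma}$ with $1+\beta a_1\geq0$.
\end{enumerate}
When $\beta<0$, the single map $\rho_\infty$ must be added to each list. No list has repetitions.
\end{theorem}

For $\beta\geq0$ the inequalities are vacuous and we recover the results of Nazarov and Marberg. The new case is $\beta<0$, where basis positivity allows one parameter, but never two, to exceed $1/|\beta|$. We do not treat the corresponding question for unshifted Grothendieck functions.

\subsection{Applications to signed specializations}

At the geometric value of $\beta$, the classification has the following consequences.

\begin{corollary}\label{main-cor}
Let $\beta=-1$.
\begin{enumerate}
\item[(a)] A specialization $\rho$ of $\Gamma_X$ is skew-positive if and only if $0\leq\rho(GX_\lambda)\leq1$ for all $\lambda$.
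\item[(b)] The skew-positive specializations with $\rho(GX_{(1)})=1$ are $\rho_\infty$ and the $\rho_{a,\gamma}$ with $a_1=1$.
\item[(c)] A basis-positive specialization of $\Gamma_P$ with $\rho(GP_{(1)})<1$ is skew-positive. The corresponding statement for $\Gamma_Q$ is false.
\item[(d)] Every basis-positive specialization of $\Gamma_Q$ is the restriction of a basis-positive specialization of $\Gamma_P$. However, some basis-positive specializations of $\Gamma_P$ are not basis-positive on $\Gamma_Q$.
\end{enumerate}
\end{corollary}

The main step in the proof is Proposition~\ref{finite-prop}, which expands certain Pfaffians as finite nonnegative sums of $GX$-functions when $\beta=-1$. After at most one pole has been removed from $\rho(U(z))$, a translation of $z$ turns these Pfaffians into Schur $Q$-functions, and Nazarov's theorem applies. The idea of removing poles goes back to Aissen, Schoenberg, and Whitney \cite{ASW}, and is also central in Matveev's work \cite{Mat}. Our creation operators are close to Iwao's deformed neutral fermions \cite{Iwao}, and our Pfaffians are in the spirit of Okada's generalized $P$-functions \cite{Okada}.

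\section{Preliminaries}

This section lists the results that we quote and sets up the operators used later.

\subsection{Shifted Grothendieck functions}

Write $x\oplus y=x+y+\beta xy$ and $GX_n=GX_{(n)}$. Let $\ell(\lambda)$ be the number of parts of $\lambda$, let $\tilde\lambda=(\lambda_2,\lambda_3,\dots)$, and set $\lambda_1=0$ if $\lambda=\emptyset$. Put $f_P(x)=1$ and $f_Q(x)=2+\beta x$. By \cite[Def.~2.1 and Thm.~9.1]{IN}, if $\ell=\ell(\lambda)\leq N$ then
\begin{equation}\label{IN-eq}
GX_\lambda(x_1,\dots,x_N)=\frac1{(N-\ell)!}\sum_{w\in S_N}w\left(\prod_{i=1}^{\ell}f_X(x_i)\,x_i^{\lambda_i}\prod_{j=i+1}^N\frac{(x_i\oplus x_j)(1+\beta x_j)}{x_i-x_j}\right),
\end{equation}
and this polynomial is zero if $\ell>N$.

We need only the following properties of the skew functions; see \cite[\S3.1, \S3.2, and Prop.~3.18]{Mar}. They belong to $\Gamma_X$, they vanish unless $\mu\subseteq\lambda$, and $GX_{\lambda\dd\emptyset}=GX_\lambda$. They satisfy
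\begin{equation}\label{branch-eq}
GX_{\lambda\dd\mu}(\bfx,\bfy)=\sum_{\kappa}GX_{\kappa\dd\mu}(\bfx)\,GX_{\lambda\dd\kappa}(\bfy),
\end{equation}
and in one variable
\begin{equation}\label{onevar-eq}
GX_{\lambda\dd\mu}(x)\geq0\qquad\text{if $x\geq0$ and $1+\beta x\geq0$.}
\end{equation}

For $c\neq0$, the substitution $x_i\mapsto cx_i$ takes $GX^{(\beta)}_{\lambda\dd\mu}$ to $c^{|\lambda|-|\mu|}GX^{(c\beta)}_{\lambda\dd\mu}$ and $U^{(\beta)}(z)$ to $U^{(c\beta)}(cz)$. Taking $c>0$ reduces Theorem~\ref{main-thm} to the cases $\beta\in\{-1,0,1\}$.

\subsection{Classical positivity}\label{classical-sect}

The Schur $Q$-functions $Q_\lambda$ span the algebra $\RR[p_1,p_3,p_5,\dots]$ generated by the odd power sums \cite[\S III.8]{Mac}. Its specializations correspond bijectively to the real power series $q(z)$ with $q(0)=1$ and $q(z)q(-z)=1$, where $q(z)$ is the image of $\prod_i\frac{1+x_iz}{1-x_iz}$.

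\begin{theorem}[Nazarov \cite{Naz}]\label{naz-thm}
Such a specialization is nonnegative on every $Q_\lambda$ if and only if $q(z)=e^{2\gamma z}\prod_{n}\frac{1+\alpha_nz}{1-\alpha_nz}$ for some $\gamma\geq0$ and some summable sequence $\alpha_1\geq\alpha_2\geq\dots\geq0$.
\end{theorem}

We also use the minor summation formula \cite{IW}. If $A$ is a finite skew-symmetric matrix and $I$ is a set of row indices of a matrix $C$, with $|I|$ even, then
\begin{equation}\label{minor-eq}
\Pf\big((CAC^{\top})_{I,I}\big)=\sum_{|J|=|I|}\det(C_{I,J})\Pf(A_{J,J}).
\end{equation}

\subsection{Creation operators}

For $f\in x\RR[[x]]$, define a linear operator $\psi[f]$ on symmetric power series by
\begin{equation}\label{psi-eq}
\psi[f](g)(x_1,\dots,x_N)=\sum_{i=1}^Nf(x_i)\,g(x_1,\dots,\widehat{x_i},\dots,x_N)\prod_{j\neq i}\frac{x_i\oplus x_j}{x_i-x_j}.
\end{equation}
The right side is a symmetric power series, since its product with the Vandermonde determinant is an antisymmetric one. It is compatible with setting $x_N=0$. We identify a power series with the operator of multiplication by it. Directly from \eqref{psi-eq},
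\begin{equation}\label{comm-eq}
\psi[f]\psi[f']=-\psi[f']\psi[f]\qquad\text{and}\qquad U(w)\,\psi[f]=\psi[u(x;w)f]\,U(w).
\end{equation}

Now fix $X$. For $n\geq1$ let
\[
D=U_0=\prod_i(1+\beta x_i),\qquad\psi_n=\psi[f_X(x)x^n],\qquad B_n=\psi_nD,\qquad B_\lambda=B_{\lambda_1}B_{\lambda_2}\cdots B_{\lambda_{\ell(\lambda)}}.
\]
Grouping the terms of \eqref{IN-eq} by the value of $w(1)$, and setting $w=0$ in \eqref{comm-eq}, gives
\begin{equation}\label{B-eq}
GX_\lambda=B_\lambda(1)\qquad\text{and}\qquad D\psi_n=(\psi_n+\beta\psi_{n+1})D=B_n+\beta B_{n+1}.
\end{equation}

Set $\eta_0(z)=1$, and for $m\geq1$ define
\[
\xi=1,\quad\eta_m(z)=(2z+\beta)z^{m-1}\quad\text{if }X=P;\qquad\qquad\xi=D,\quad\eta_m(z)=z^m\quad\text{if }X=Q.
\]
Let $A=(A_{mn})_{m,n\geq0}$ be the skew-symmetric matrix with $A_{mn}=\psi_m\psi_n(1)$ and $A_{m0}=\psi_m(\xi)$ for $m,n\geq1$. For a strict partition $\lambda$ of length $\ell$, let
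\[
R_\lambda=\begin{cases}\psi_{\lambda_1}\cdots\psi_{\lambda_\ell}(1)&\text{if $\ell$ is even,}\\ \psi_{\lambda_1}\cdots\psi_{\lambda_\ell}(\xi)&\text{if $\ell$ is odd.}\end{cases}
\]

\begin{lemma}\label{pf-lem}
The following identities hold.
\begin{enumerate}
\item[(a)] $U(z)=\xi+\sum_{m\geq1}\psi_m(1)\,\eta_m(z)$ and $D\xi=1+\beta GX_1$.
\item[(b)] $\displaystyle\sum_{m,n\geq0}A_{mn}\eta_m(z)\eta_n(w)=\frac{z-w}{z+w+\beta}\big(U(z)U(w)-1\big)$.
\item[(c)] $R_\lambda=\Pf(A_{\lambda_i\lambda_j})$, where a part $0$ is appended to $\lambda$ if $\ell(\lambda)$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal A(z,w)$ be the right side of (b), and let $\Psi(z)=(2z+\beta)\,\psi[x/(1-xz)]$. We claim that
\begin{equation}\label{Psi-eq}
\Psi(z)(1)=U(z)-1\qquad\text{and}\qquad\Psi(z)(U(w))=\mathcal A(z,w)+U(w)-1.
\end{equation}
Work in $N$ variables and divide by $2z+\beta$. All four expressions become rational functions of $z$ that vanish at infinity. Since $U(-\beta/2)=1$ and $U(-\beta-w)U(w)=1$, the right sides have only simple poles at the points $1/x_i$. By \eqref{psi-eq} the left sides have the same poles and residues. This proves the claim. In particular, $D=1+\beta\psi[x](1)$.

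If $X=P$ then $\Psi(z)=\sum_{m\geq1}\eta_m(z)\psi_m$, and \eqref{Psi-eq} gives $\mathcal A=\Psi(z)\Psi(w)(1)+\Psi(z)(1)-\Psi(w)(1)$. Also $GP_1=\psi[x](D)=\psi[x](1)$, because $\psi[x]^2=0$. This proves (a) and (b) for $P$.

If $X=Q$ then $\Psi(z)=\beta\psi[x]+\sum_{m\geq1}z^m\psi_m$. So for $m\geq1$ we have $U_m=\psi_m(1)$, and the coefficient of $z^mw^n$ in $\mathcal A$ is $\psi_m(U_n)=A_{mn}$. This proves (b), as $\mathcal A$ is antisymmetric. Setting $w=0$ gives the known formula (compare \cite[Lem.~3.16]{Mar})
\begin{equation}\label{DU-eq}
DU(z)=1+(z+\beta)\sum_{n\geq1}GQ_nz^{n-1},
\end{equation}
whose constant term completes (a).

For (c), put $t=x/(2+\beta x)$ and $t_i=x_i/(2+\beta x_i)$, so that $\frac{x_i\oplus x_j}{x_i-x_j}=\frac{t_i+t_j}{t_i-t_j}$. If $f_i=t^{\lambda_i}$ then $\psi[f_1]\cdots\psi[f_\ell](1)$ is the Schur $P$-function $P_\lambda(t_1,t_2,\dots)$. By Schur's formula \cite[\S III.8]{Mac}, it is the Pfaffian of the matrix $(\psi[f_i]\psi[f_j](1))$, bordered by the column $(\psi[f_i](1))$ when $\ell$ is odd. Both sides are alternating and multilinear in the $f_i$, and they respect infinite sums. The identity therefore holds for all $f_i\in t\RR[[t]]=x\RR[[x]]$. This proves (c) unless $X=Q$ and $\ell$ is odd. In that case, write $\xi=1+\beta\psi[x](1)$ and use the linearity of a Pfaffian in its last row and column.
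\end{proof}

When $\beta=0$ and $X=Q$ we have $R_\lambda=Q_\lambda$, and parts (b) and (c) are Schur's classical formulas.

\section{Positive $K$-theoretic specializations}

We first prove Theorem~\ref{ring-thm} and check that the maps in Theorem~\ref{main-thm} are positive. The converse is proved in \S\ref{signed-sect} for $\beta=-1$ and in \S\ref{unsigned-sect} for $\beta=1$.

\subsection{Finite expansions}

\begin{lemma}\label{tele-lem}
Let $\beta=-1$, let $\mu$ be a strict partition, and let $n>\mu_1$. Then
\[
\psi_nB_\mu(1)=\sum_{\nu}B_nB_\nu(\xi)\qquad\text{and}\qquad\psi_nB_\mu(D)=\sum_{\nu\,:\,\ell(\nu)=\ell(\mu)}B_nB_\nu(1),
\]
where both sums are over strict partitions $\nu\supseteq\mu$ with $\nu_1<n$.
\end{lemma}

\begin{proof}
For $1\leq j\leq n$, equation \eqref{B-eq} and the relation $\psi_n^2=0$ give
\begin{equation}\label{tele-eq}
\sum_{k=j}^{n-1}B_n\psi_k=\psi_n\sum_{k=j}^{n-1}(\psi_k-\psi_{k+1})D=\psi_nB_j.
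\end{equation}
We use induction on $n$, grouping the terms of each sum by $k=\nu_1$. Suppose $\mu\neq\emptyset$. Then $k$ runs from $\mu_1$ to $n-1$. By induction, the terms with a given $k$ add up to $B_n\psi_kB_{\tilde\mu}(1)$ in the first sum, and to $B_n\psi_kB_{\tilde\mu}(D)$ in the second. Now apply \eqref{tele-eq} with $j=\mu_1$.

If $\mu=\emptyset$ then the second identity is the definition of $B_n$. By induction, \eqref{tele-eq}, and Lemma~\ref{pf-lem}(a), the first sum is
\[
B_n(\xi)+\sum_{k=1}^{n-1}B_n\psi_k(1)=\psi_n(D\xi+GX_1)=\psi_n(1).\qedhere
\]
\end{proof}

\begin{proposition}\label{finite-prop}
If $\beta=-1$ then each $R_\lambda$ is a finite sum of functions $GX_\nu$, with repetitions allowed.
\end{proposition}

\begin{proof}
Apply the operators in $R_\lambda$ one at a time, starting from the right. By Lemma~\ref{tele-lem}, applying $\psi_n$ always produces terms indexed by strict partitions with first part $n$, so the lemma applies again at the next step. If $X=P$, we use the first identity each time. If $X=Q$, the terms alternate between the forms $B_\nu(1)$ and $B_\nu(D)$. The parity in the definition of $R_\lambda$ ensures that the last step gives terms $B_\nu(1)=GQ_\nu$.
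\end{proof}

\begin{proof}[Proof of Theorem~\ref{ring-thm}]
Let $\mathcal E$ be the span of the $R_\lambda$. Let $\mathcal O$ be defined in the same way, with $1$ and $\xi$ interchanged, so that $\mathcal O=\mathcal E$ if $X=P$. Each $\psi_n$ maps $\mathcal E$ into $\mathcal O$ and $\mathcal O$ into $\mathcal E$.

Multiplication by $U_k$ has the same property. Indeed, the coefficients of $u(x;w)$ in $w$ are polynomials in $x$, so by \eqref{comm-eq} it suffices to check that $U_k\in\mathcal O$ and $U_k\xi\in\mathcal E$. This follows from Lemma~\ref{pf-lem}(a) and \eqref{DU-eq}.

Hence $\mathcal E$ contains every $GX_\lambda=B_\lambda(1)$. Proposition~\ref{finite-prop} gives the reverse inclusion after rescaling the variables, so $\mathcal E=\Gamma_X$. It also follows that $\mathcal E$ contains all monomials of even degree in the $U_k$, and all monomials if $X=P$. Conversely, $2z+\beta$ and $z+w+\beta$ are invertible power series. So Lemma~\ref{pf-lem} shows that each $A_{mn}$, and hence each $R_\lambda$, is a polynomial in the $U_k$. This polynomial is even if $X=Q$.

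It remains to prove algebraic independence. Write $\log u(x;z)=\sum_kL_k(x)z^k$. Then $L_0=\log(1+\beta x)$ and $kL_k=x^k-(-x/(1+\beta x))^k$ for $k\geq1$. The derivative $L_k'$ has a pole of order $k+1$ at $-1/\beta$, so these derivatives are linearly independent. Thus the Jacobian $\det(L'_k(x_i))_{0\leq k<N,\,1\leq i\leq N}$ is not identically zero, and the values of $(U_0,\dots,U_{N-1})$ in $N$ variables contain an open set.
\end{proof}

Assume $\beta\neq0$ for the rest of this subsection. The proof shows that $\psi_n$ and $B_n$ preserve $\Gamma_P$ for both choices of $X$.

If $\rho$ is a specialization of $\Gamma_Q$, then the real symmetric matrix $(\rho(U_mU_n))$ has rank at most one. So $\rho$ extends to a morphism $\Gamma_P\to\CC$ for which $\rho(U(z))$ is real or purely imaginary, and this series is unique up to sign. We always fix such an extension and call it $\rho$ too. Conversely, every real or purely imaginary series defines a specialization of $\Gamma_Q$.

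\begin{remark}\label{fix-rem}
Two statements in \cite{Mar} need adjustment. Neither changes the specializations listed there, but because of the first we include a proof for $\beta>0$.

First, the one-row functions do not generate $\Gamma_X$ when $\beta\neq0$, contrary to \cite[\S3.2]{Mar}. For $\beta=-1$, evaluation at $(1)$ and evaluation at $(1,1)$ both send every $GX_n$ to $1$, but they differ on $GX_{(2,1)}$. Second, for $\beta=1$, evaluation at $(-2)$ sends $U(z)$ to $-1$. It is therefore skew-positive on $\Gamma_Q$, although it is negative on $GP_1$. So the equivalence in \cite[Thm.~1.2]{Mar} requires the sign condition $\rho(1+GP_1)>0$.
\end{remark}

\subsection{Adding and removing variables}

\begin{proposition}\label{suff-prop}
The maps listed in Theorem~\ref{main-thm} have the stated positivity, and no list has repetitions.
\end{proposition}

\begin{proof}
By \eqref{branch-eq} and \eqref{onevar-eq}, evaluation at finitely many numbers $y_i\geq0$ with $1+\beta y_i\geq0$ is skew-positive. Adjoin one more number $y\geq0$ with $f_X(y)\geq0$. The result is basis-positive by \eqref{branch-eq}, since $GX_n(y)=f_X(y)y^n$ and $GX_\kappa(y)=0$ when $\ell(\kappa)>1$.

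Every element of $\Gamma_X$ is a polynomial in the $U_n$. Hence $\rho_{a,\gamma}$ is the pointwise limit of the evaluations at $(a_1,\dots,a_N,\gamma/N,\dots,\gamma/N)$, with $\gamma/N$ repeated $N$ times. Likewise $\rho_\infty$ is the limit of the evaluations at $N$ copies of $-1/\beta$, since $u(-1/\beta;z)$ is divisible by $z$. This proves positivity.

For $a_n>0$, the $n$th factor of \eqref{rho-eq} has a pole at $1/a_n$ and a zero at $-\beta-1/a_n$. When $1+\beta a_2\geq0$, a zero can cancel a pole only if $2+\beta a_1=0$, and then the first factor is the constant $-1$. The value of \eqref{rho-eq} at $z=-\beta/2$ is $-1$ in that case and $1$ otherwise. So \eqref{rho-eq} determines $a$, and then $\gamma$. For $\Gamma_Q$ we know this series only up to sign, but the condition $2+\beta a_1>0$ fixes the sign.
\end{proof}

Assume $\beta\neq0$ from now on. By Theorem~\ref{ring-thm} there is an algebra morphism $g\mapsto g\rem z$ from $\Gamma_P$ to $\Gamma_P[(z+\beta)^{-1}]$ defined by
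\[
U(w)\rem z=U(w)\,\frac{z-w}{z+w+\beta}=\frac{U(w)}{u(1/z;w)},
\]
where we expand in powers of $w$. It preserves the degree in the $U_n$. For a specialization $\rho$ of $\Gamma_X$ and a real number $r\neq-\beta$, we get a specialization $\rho\rem r$ of $\Gamma_X$ by setting $\rho\rem r(g)=\rho(g\rem r)$. Let
\[
F(z)=\sum_{n\geq1}GX_nz^{n-1}.
\]

\begin{lemma}\label{remove-lem}
For each $g\in\Gamma_P$ there is an element $E_g(z)\in\Gamma_P[(z+\beta)^{-1}]$ with
\[
\sum_{n\geq1}B_n(g)z^{n-1}=F(z)\,g\rem z+E_g(z).
\]
\end{lemma}

\begin{proof}
In $N$ variables the left side is $\sum_ic_i\,g(x_1,\dots,\widehat{x_i},\dots,x_N)/(1-x_iz)$, where $c_i$ does not depend on $g$ or $z$. The case $g=1$ is $F(z)$. Since $g\rem{1/x_i}=g(x_1,\dots,\widehat{x_i},\dots,x_N)$, the difference $E_g$ between the left side and $F(z)g\rem z$ has no pole at $1/x_i$. It vanishes at infinity. Its only possible pole is at $-\beta$, of order at most the degree $d$ of $g\rem z$ in $(z+\beta)^{-1}$.

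Thus $(z+\beta)^dE_g$ is a polynomial in $z$ of degree less than $d$, for every $N$. Its coefficients lie in $\Gamma_P$, because the Taylor coefficients of $E_g$ at $z=0$ do.
\end{proof}

If $\beta=-1$ then $u(1;w)=w/(1-w)$, so $g\rem0=g(1,\bfx)$ for all $g\in\Gamma_P$. When we use \eqref{psi-eq} to compute $B_n(g)(1,\bfx)$, the factor $D$ kills every term except the one that omits the variable equal to $1$. As $f_X(1)=1$ and $1\oplus x=1$, we obtain
\begin{equation}\label{one-eq}
B_n(g)\rem0=g,\qquad\text{and in particular}\qquad GX_\lambda(1,\bfx)=GX_{\tilde\lambda}(\bfx).
\end{equation}
The second identity is also a case of \cite[Cor.~3.23]{Mar}.

\subsection{Signed specializations}\label{signed-sect}

In this subsection $\beta=-1$. We do not know in advance that $\rho(F(z))$ converges anywhere, or that its singularities are poles. The next lemma needs neither fact.

\begin{lemma}\label{series-lem}
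Let $C(z)=\sum c_nz^n$ have nonnegative coefficients and radius of convergence $r\in[0,1)$. Let $M(z)=\sum m_nz^n$ and $E(z)=\sum e_nz^n$ be real series that converge for $|z|<1$. If all but finitely many coefficients of $CM+E$ are nonnegative, then $M(r)\geq0$.
\end{lemma}

\begin{proof}
After adding a polynomial to $E$, we may assume that
\begin{equation}\label{coef-eq}
\textstyle\sum_{j=0}^nm_jc_{n-j}+e_n\geq0\qquad\text{for all }n\geq0.
\end{equation}
Fix $\theta\in(r,1)$.

Suppose $r=0$. The sequence $c_n\theta^n$ is unbounded, so there are infinitely many $N$ for which $c_N\theta^N$ is at least $1$ and at least every earlier term. For these $N$ we have $c_{N-j}\leq\theta^jc_N$ and $|e_N|/c_N\leq|e_N|\theta^N\to0$. Dividing \eqref{coef-eq} by $c_N$ gives $m_0+\sum_{j\geq1}|m_j|\theta^j\geq0$ in the limit. Now let $\theta\to0$.

Suppose $r>0$. For $N\in\mathbb Z$ put $S_N=\sum_{n\geq0}\theta^{|n-N|}c_nr^n$. This sum is finite and positive, and $\theta^j\leq S_{N-j}/S_N\leq\theta^{-j}$ for $j\geq0$. Multiply \eqref{coef-eq} by $\theta^{|n-N|}r^n$ and sum over $n$. Everything converges absolutely because $r/\theta<1$, and we get
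\[
\sum_{j\geq0}m_jr^jS_{N-j}+\theta^N\sum_{n\geq0}|e_n|(r/\theta)^n\geq0.
\]
We have $S_N\geq c_Nr^N$ for $N\geq0$, so $S_N/\theta^N\to\infty$ along a subsequence. Dividing by $S_N$ along this subsequence gives $M(r)+\sum_j|m_j|r^j(\theta^{-j}-1)\geq0$. Now let $\theta\to1$.
\end{proof}

The second identity of Lemma~\ref{tele-lem}, applied to one-row shapes, says that
\begin{equation}\label{two-eq}
\psi_m\psi_n(D^2)=\sum_{k=n}^{m-1}GX_{(m,k)}\qquad\text{for }m>n\geq1.
\end{equation}
Put $h=B_1(D)$ and $T_m=\psi_m(h)=\sum_{k=1}^{m-1}GX_{(m,k)}$.

\begin{lemma}\label{pole-lem}
Let $\rho$ be a basis-positive specialization of $\Gamma_X$ with $\rho(D)\neq0$, and let $r$ be the radius of convergence of $\rho(F(z))$. Then $r>0$, and the following hold.
\begin{enumerate}
\item[(a)] If $r\geq1$ then $\sum_m\rho(T_m)z^m$ converges for $|z|<1$.
\item[(b)] If $r<1$ then $\rho\rem r$ is basis-positive and $\sum_k\rho\rem r(GX_k)<\infty$.
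\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{B-eq} we have $DT_m=B_m(h)-B_{m+1}(h)$. So Lemma~\ref{remove-lem} gives
\begin{equation}\label{T-eq}
\sum_{m\geq1}\rho(T_m)z^m=\rho(F(z))M(z)+E(z),\qquad\text{where}\qquad M(z)=(z-1)\frac{\rho(h\rem z)}{\rho(D)}
\end{equation}
and $E$ is rational. Neither $M$ nor $E$ has a finite pole other than $1$. Both are real. This is clear if $X=P$. If $X=Q$, it holds because $h=\psi_1(1-\psi_1(D))=U_1$ and $D=U_0$ both have odd degree. Part (a) is now immediate.

By \eqref{one-eq} we have $h\rem0=D$, so $M(0)=-1$. The coefficients of \eqref{T-eq} are nonnegative, so Lemma~\ref{series-lem} rules out $r=0$.

Suppose $0<r<1$. We have $B_n(GX_\mu)=GX_{(n,\mu)}$ for $n>\mu_1$. Lemmas~\ref{remove-lem} and~\ref{series-lem} therefore give $\rho\rem r(GX_\mu)\geq0$ for every $\mu$. Next, for $m>N$ the element $T_m-\sum_{k=1}^NB_m(GX_k)$ is a sum of basis elements. The same two lemmas and \eqref{T-eq} give
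\[
M(r)-r\sum_{k=1}^N\rho\rem r(GX_k)\geq0.
\]
As $N$ is arbitrary, this proves (b).
\end{proof}

\begin{proposition}\label{shift-prop}
Let $\rho$ be a basis-positive specialization of $\Gamma_X$ with $\rho(D)\neq0$. If $\rho(F(z))$ converges for $|z|<1$, then $\rho=\rho_{a,\gamma}$ on $\Gamma_X$ for some $(a,\gamma)$ with $a_1<1$.
\end{proposition}

\begin{proof}
We begin with convergence. By \eqref{two-eq} and antisymmetry, $|\rho(\psi_m\psi_n(D^2))|\leq\rho(T_{\max(m,n)})$. By \eqref{B-eq}, for $m,n\geq1$ we have
\[
D^2A_{mn}=(\psi_m-2\psi_{m+1}+\psi_{m+2})(\psi_n-2\psi_{n+1}+\psi_{n+2})(D^2),\qquad D\psi_m(1)=GX_m-GX_{m+1}.
\]
Also, $A_{m0}$ is either $\psi_m(1)$ or $GX_m$. So Lemma~\ref{pole-lem}(a) implies that $\rho(A_{mn})=O(\theta^{-m-n})$ and $\rho(\psi_m(1))=O(\theta^{-m})$ for every $\theta\in(0,1)$. By Lemma~\ref{pf-lem}, the series $V(z)=\rho(U(z))$ converges for $|z|<1$, and
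\begin{equation}\label{an-eq}
(z+w-1)\sum_{m,n\geq0}\rho(A_{mn})\eta_m(z)\eta_n(w)=(z-w)\big(V(z)V(w)-1\big)
\end{equation}
is an identity of holomorphic functions for $|z|,|w|<1$.

Setting $w=1-z$ shows that $V(z)V(1-z)=1$ near $z=\frac12$. Hence $V(\frac12)=\pm1$, so $V$ is real. If $X=P$ then $V(\frac12)=1$ by Lemma~\ref{pf-lem}(a). If $X=Q$ we arrange this by changing the sign of $V$. Thus $q(z)=V(z+\frac12)$ satisfies $q(0)=1$ and $q(z)q(-z)=1$, and it defines a specialization $\sigma$ of $\RR[p_1,p_3,\dots]$.

We claim that $\sigma(Q_\lambda)\geq0$ for all $\lambda$. Let $C_{im}$ be the coefficient of $z^i$ in $\eta_m(z+\frac12)$. If $X=Q$ then $C_{im}=\binom mi2^{i-m}$. If $X=P$ then $C_{00}=1$, the other entries in row or column $0$ vanish, and $C_{im}=2\binom{m-1}{i-1}2^{i-m}$ for $i,m\geq1$. All minors of Pascal's matrix are nonnegative \cite{GV}, so the same is true of $C$.

By \eqref{an-eq}, the coefficient matrix of $\frac{z-w}{z+w}(q(z)q(w)-1)$ is $C\rho(A)C^\top$. The sums defining this product converge absolutely, since $C_{im}=O(m^i2^{-m})$. By Lemma~\ref{pf-lem} with $\beta=0$, the number $\sigma(Q_\lambda)$ is the Pfaffian of a principal submatrix of $C\rho(A)C^\top$, with indices in decreasing order. The corresponding Pfaffians of $\rho(A)$ are the numbers $\rho(R_\nu)$, which are nonnegative by Proposition~\ref{finite-prop}. Apply \eqref{minor-eq} to finite truncations of $C$ and $\rho(A)$ and pass to the limit. This proves the claim.

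Theorem~\ref{naz-thm} now gives $q(z)=e^{2\gamma z}\prod_n\frac{1+\alpha_nz}{1-\alpha_nz}$. Here $\alpha_1\leq2$, because $q$ is holomorphic for $|z|<\frac12$. With $a_n=2\alpha_n/(2+\alpha_n)\leq1$, we obtain
\[
V(z)=q(z-\tfrac12)=e^{\gamma(2z-1)}\prod_{n\geq1}\frac{1-a_n+a_nz}{1-a_nz}.
\]
Finally, $a_1<1$ because $V(0)=\rho(D)\neq0$.
\end{proof}

\begin{theorem}\label{signed-thm}
Let $\rho\neq\rho_\infty$ be a basis-positive specialization of $\Gamma_X$. Then $\rho=\rho_{a,\gamma}$ with $a_2\leq1$, and with $a_1<2$ if $X=Q$. If the values $\rho(GX_\lambda)$ are bounded, then we may take $a_1\leq1$.
\end{theorem}

\begin{proof}
Write $\rho(U(z))=u(1;z)^kV(z)$ with $V(0)\neq0$, which is possible since $u(1;z)=z/(1-z)$. Let $\rho'$ be the specialization with $\rho'(U(z))=V(z)$. By \eqref{one-eq},
\[
\rho(GX_\lambda)=\rho'(GX_{(\lambda_{k+1},\lambda_{k+2},\dots)}).
\]
So $\rho'$ is basis-positive, and it is bounded on the basis if $\rho$ is. Inserting $k$ ones into $a$ preserves the conclusions of the theorem. We may therefore assume that $\rho(D)\neq0$.

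Let $r$ be the radius of convergence of $\rho(F(z))$. If $r\geq1$, which includes the bounded case, then Proposition~\ref{shift-prop} finishes the proof. Otherwise $0<r<1$ by Lemma~\ref{pole-lem}. Since $\rho\rem r(D)=\rho(D)r/(r-1)\neq0$, that lemma also shows that Proposition~\ref{shift-prop} applies to $\rho\rem r$. Put $b=1/r>1$. After a possible change of sign when $X=Q$, we get
\[
\rho(U(z))=u(b;z)W(z),
\]
where $W$ is a product of the form \eqref{rho-eq} with every $a_n<1$. Thus $\rho=\rho_{a,\gamma}$ with $a_1=b$ and $a_2<1$.

It remains to show that $b<2$ when $X=Q$. The function $W$ is holomorphic for $|z|<1$ and positive on $[0,1)$, and \eqref{DU-eq} gives
\[
(1-z)\rho(F(z))=1+(b-1)W(0)W(z)\,\frac{1-b+bz}{1-bz}.
\]
If $b=2$ then the right side is holomorphic for $|z|<1$, contradicting $r<1$. If $b>2$ then it tends to $-\infty$ as $z$ increases to $r$, contradicting $\rho(GQ_n)\geq0$.
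\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm} for $\beta=-1$ and of Corollary~\ref{main-cor}]
Parts (a) and (b) of the theorem follow from Proposition~\ref{suff-prop} and Theorem~\ref{signed-thm}. Next, adjoin $\ell(\lambda)$ variables equal to $1$ in $GX_\lambda$. Equations \eqref{branch-eq} and \eqref{one-eq} give $\sum_\mu GX_{\lambda\dd\mu}=1$. So a skew-positive $\rho$ satisfies $0\leq\rho(GX_\lambda)\leq1$ for all $\lambda$. By Theorem~\ref{signed-thm}, these inequalities force $\rho$ to be $\rho_\infty$ or some $\rho_{a,\gamma}$ with $a_1\leq1$, and these maps are skew-positive. This proves part (c) of the theorem and part (a) of the corollary.

We have $GP_1=1-D$, $GQ_1=1-D^2$, and $\rho_{a,\gamma}(D)=e^{-\gamma}\prod_n(1-a_n)$. This gives part (b) of the corollary. For (c), note that $\rho_{a,\gamma}(D)>0$ and $a_2\leq1$ imply $a_1<1$, while evaluation at $(\frac32)$ is a counterexample for $\Gamma_Q$. The first claim in (d) is clear from the lists. For the second, evaluation at $(3)$ is basis-positive on $\Gamma_P$ and negative on $GQ_1$.
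\end{proof}

\subsection{Unsigned specializations}\label{unsigned-sect}

The case $\beta=0$ of Theorem~\ref{main-thm} follows from Theorem~\ref{naz-thm} and Proposition~\ref{suff-prop}. It remains to treat $\beta=1$, where the result is Marberg's. Our first step is the same as his, and the rest avoids the generation statement discussed in Remark~\ref{fix-rem}.

Let $G_\lambda$ be the unshifted symmetric Grothendieck functions with $\beta=1$. We quote two facts.
\begin{itemize}
\item There is an algebra morphism $\Theta$ from their span to $\Gamma_Q$ with $\Theta(G_{(n)})=GQ_n$, such that each $\Theta(G_\lambda)$ is a nonnegative combination of $GP$-functions and also of $GQ$-functions \cite[Cor.~5.16]{LM}, \cite[Lem.~3.14]{Mar}.
\item If a specialization $\varphi$ is nonnegative on all $G_\lambda$, then $h_n\mapsto\varphi(G_{(n)}+G_{(n+1)})/\varphi(1+G_{(1)})$ defines a Schur-positive specialization \cite[Thm.~1.4]{Yel}.
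\end{itemize}

\begin{proof}[Proof of Theorem~\ref{main-thm} for $\beta=1$]
By Proposition~\ref{suff-prop}, it suffices to show that each basis-positive $\rho$ is some $\rho_{a,\gamma}$. Since $\rho(D\xi)=1+\rho(GX_1)\geq1$, the series $V=\rho(U)$ is real and we may assume $V(0)>0$. Apply the two facts to $\varphi=\rho\circ\Theta$. By \eqref{DU-eq} and the Edrei--Thoma theorem,
\begin{equation}\label{ET-eq}
V(z)=c\,e^{2\gamma z}\prod_{n\geq1}\frac{1+b_nz}{1-a_nz}
\end{equation}
with $c>0$, $\gamma\geq0$, and $a$, $b$ nonnegative, weakly decreasing, and summable.

By \eqref{B-eq} we have $(1+z)F(z)=GX_1+D\sum_{m\geq1}\psi_m(1)z^m$. So by Lemma~\ref{pf-lem}(a), $\rho(F(z))$ continues meromorphically to $\CC$ and has the same poles as $V$ on $[0,\infty)$. Put $r=1/a_1\in(0,\infty]$. For each $\mu$, the series
\begin{equation}\label{mu-eq}
\sum_{n\geq1}\rho(B_n(GX_\mu))z^{n-1}=\rho(F(z))\,\rho(GX_\mu\rem z)+\rho(E_{GX_\mu}(z))
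\end{equation}
is meromorphic with no pole in $[0,r)$, and its coefficients are eventually nonnegative. By Pringsheim's theorem it converges for $|z|<r$.

Suppose $r<\infty$. Then \eqref{mu-eq} is bounded below on $[0,r)$, while $\rho(F(z))\to+\infty$ as $z$ increases to $r$. Hence $\rho\rem r(GX_\mu)\geq0$ for all $\mu$. So $V(z)/u(a_1;z)$ also defines a basis-positive specialization, and it has the form \eqref{ET-eq}. In particular it has no negative pole, so the zero of $u(a_1;z)$ is one of the zeros of $V$.

Repeat this for $a_2,a_3,\dots$ and take a coefficientwise limit. We find that $W(z)=V(z)/\prod_nu(a_n;z)$ defines a basis-positive specialization $\sigma$. Moreover $W(z)=c'e^{2\gamma z}\prod_{j\in J}(1+b_jz)$ for some $c'>0$ and some index set $J$.

The convergence statement above, applied to $\sigma$, shows that $\sum_m\sigma(B_m(g))z^m$ is entire for every $g\in\Gamma_X$. For $m,n\geq1$, equation \eqref{B-eq} gives
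\[
D^2A_{mn}=(B_m+2B_{m+1}+B_{m+2})(GX_n+GX_{n+1}),\qquad D\psi_m(1)=GX_m+GX_{m+1}.
\]
So $\sum_m\sigma(A_{mn})\eta_m(z)$ is entire for each $n\geq0$. Thus Lemma~\ref{pf-lem}(b), multiplied by $z+w+1$, specializes to an identity of power series in $w$ whose coefficients are entire functions of $z$. We may substitute $z=-1-w$, which gives $W(-1-w)W(w)=1$. Therefore $W$ has no zeros and $W(z)=e^{\gamma(2z+1)}$. This means that $\rho=\rho_{a,\gamma}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ASW} M. Aissen, I. J. Schoenberg, and A. M. Whitney, On the generating functions of totally positive sequences I, \emph{J. Analyse Math.} 2 (1952).
\bibitem{CTY} E. Clifford, H. Thomas, and A. Yong, $K$-theoretic Schubert calculus for $OG(n,2n+1)$ and jeu de taquin for shifted increasing tableaux, \emph{J. Reine Angew. Math.} 690 (2014).
\bibitem{Edrei} A. Edrei, On the generating functions of totally positive sequences II, \emph{J. Analyse Math.} 2 (1952).
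\bibitem{GV} I. Gessel and G. Viennot, Binomial determinants, paths, and hook length formulae, \emph{Adv. Math.} 58 (1985).
\bibitem{GY} A. Gunna and D. Yeliussizov, Inhomogeneous $q$-Whittaker polynomials II: ring theorem and positive specializations, arXiv:2605.13432.
\bibitem{IN} T. Ikeda and H. Naruse, $K$-theoretic analogues of factorial Schur $P$- and $Q$-functions, \emph{Adv. Math.} 243 (2013).
\bibitem{IW} M. Ishikawa and M. Wakayama, Minor summation formula of Pfaffians, \emph{Linear Multilinear Algebra} 39 (1995).
\bibitem{Iwao} S. Iwao, Neutral-fermionic presentation of the $K$-theoretic $Q$-function, arXiv:1904.02279.
\bibitem{LM} J. B. Lewis and E. Marberg, Enriched set-valued $P$-partitions and shifted stable Grothendieck polynomials, \emph{Math. Z.} 299 (2021).
\bibitem{LM2} J. B. Lewis and E. Marberg, Combinatorial formulas for shifted dual stable Grothendieck polynomials, \emph{Forum Math. Sigma} 12 (2024).
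\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem{Mar} E. Marberg, Positive specializations of $K$-theoretic Schur $P$- and $Q$-functions, arXiv:2512.23944.
\bibitem{Mat} K. Matveev, Macdonald-positive specializations of the algebra of symmetric functions: proof of the Kerov conjecture, \emph{Ann. of Math.} 189 (2019).
\bibitem{Naz} M. L. Nazarov, Factor representations of the infinite spin-symmetric group, \emph{J. Soviet Math.} 62 (1992).
\bibitem{Okada} S. Okada, A generalization of Schur's $P$- and $Q$-functions, arXiv:1904.03386.
\bibitem{Thoma} E. Thoma, Die unzerlegbaren, positiv-definiten Klassenfunktionen der abz\"ahlbar unendlichen, symmetrischen Gruppe, \emph{Math. Z.} 85 (1964).
\bibitem{Yel} D. Yeliussizov, Positive specializations of symmetric Grothendieck polynomials, \emph{Adv. Math.} 363 (2020); arXiv:1907.06985.
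\end{thebibliography}

\end{document}
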